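\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\newword}[1]{{\bfseries\itshape #1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spn}{span}

\title{Opposed Bruhat intervals in arbitrary Coxeter groups}
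\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barkley and Karp (2026) showed that opposition between a totally nonnegative and a totally nonpositive Borel subgroup is governed by a relation between two Bruhat intervals of the Weyl group. They described this relation in type $A$, and asked for a type-free description which makes sense for all Coxeter groups. We give one. To a pair of Bruhat intervals in any Coxeter group we attach a group element, computed by a recursion with two cases. For every semisimple group, and more generally every symmetrizable Kac--Moody group, the intervals are opposed if and only if this element is the identity. The element itself is the generic relative position of the two Richardson varieties. We also treat partial flag varieties, and show that among finite irreducible Coxeter groups the type $A$ criterion is valid only in type $A$ and in rank two.
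\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Lusztig \cite{Lus} defined the totally nonnegative part $\cB_{\ge0}$ of the flag variety $\cB=G/B_+$ of a semisimple group $G$. It is a union of cells $R^{>0}_{v,w}$, one for each Bruhat interval $[v,w]$ of the Weyl group $W$ \cite{Rie}. Many geometric questions about $\cB_{\ge0}$ have answers in terms of $W$ alone. In this paper we find such an answer to the question of when a totally nonnegative flag and a totally nonpositive flag are in general position.

\subsection{Opposition for Bruhat intervals}
Two Borel subgroups are \emph{opposed} if they intersect in a maximal torus. Barkley and Karp \cite{BK} met this condition while studying the closure of Lusztig's space of totally positive maximal tori. Take $gB_+\in R^{>0}_{v,w}$ and $hB_+\in R^{>0}_{v',w'}$, and let $\T$ denote the transpose on $G$. The Borel subgroup $gB_+g^{-1}$ is totally nonnegative and $(h^\T)^{-1}B_-h^\T$ is totally nonpositive. They are opposed exactly when
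\begin{equation}\label{eq:opposed}
h^\T g\in B_-B_+
\end{equation}
\cite[Lemmas 2.7 and 2.8]{BK}. By \cite[Theorem 5.1]{BK}, condition \eqref{eq:opposed} depends only on the two cells. When it holds, the intervals $[v,w]$ and $[v',w']$ are called \newword{opposed}.

For $G=\SL_n(\CC)$, Barkley and Karp proved that $I=[v,w]$ and $I'=[v',w']$ are opposed if and only if
\begin{equation}\label{eq:A}\tag{A}
\text{for each $s\in S$, some coset $xW_{S\setminus\{s\}}$ meets both $I$ and $I'$},
\end{equation}
where $S$ is the set of simple reflections \cite[Theorem 6.9]{BK}. In general type they obtained a sufficient condition (the intervals intersect) and a necessary one (their Bruhat interval polytopes intersect) \cite[Theorems 6.1 and 6.13]{BK}. Neither is a characterization. They posed the following problem.

\begin{problem}[{\cite[Problem 6.12 and the remark after it]{BK}}]\label{problem}
Describe opposition combinatorially in all types, preferably by a uniform rule which is meaningful for every Coxeter group, crystallographic or not.
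\end{problem}

We solve Problem~\ref{problem} in this strong form. Let $(W,S)$ be any Coxeter system, and write $x\tl s$ for the shorter of $x$ and $xs$. If $I=[v,w]$ and $ws<w$, then $I_s\coloneqq[v\tl s,ws]$ is again a Bruhat interval. Our first result defines the invariant we need (see Section~\ref{sec:unfolding}):

\begin{theorem}\label{thm:recursion}
There is a unique function $\delta$ from pairs of Bruhat intervals $I=[v,w]$, $I'=[v',w']$ to $W$ with the following two properties.
\begin{enumerate}
\item We have $\delta(I,[e,e])=v$ and $\delta([e,e],I')=(v')^{-1}$.
\item Suppose that $s,t\in S$ satisfy $ws<w$ and $w't<w'$. Set $a=\delta(I_s,I'_t)$, $b=\delta(I,I'_t)$, and $c=\delta(I_s,I')$. Then
\begin{equation}\label{eq:rule}
\delta(I,I')=\begin{cases}a&\text{if }ta=as,\\ ca^{-1}b&\text{if }ta\neq as.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

As with the recursion for $R$-polynomials, the content of Theorem~\ref{thm:recursion} is that the choice of descents does not matter. Our main result is the following (see Theorem~\ref{thm:positive}):

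\begin{theorem}\label{thm:main}
Let $G$ be a simply connected semisimple group, or more generally a symmetrizable Kac--Moody group. Let $gB_+\in R^{>0}_{v,w}$ and $hB_+\in R^{>0}_{v',w'}$. Then $h^\T g\in B_-B_+$ if and only if $\delta([v,w],[v',w'])=e$. That is,
\[
\text{$I$ and $I'$ are opposed}\quad\Longleftrightarrow\quad\delta(I,I')=e.
\]
\end{theorem}

The test takes $\ell(w)\ell(w')$ applications of \eqref{eq:rule}. It can be drawn as a rectangular pipe dream, in which the intervals are opposed if and only if every marked pipe turns (see Corollary~\ref{cor:pipes}). Theorem~\ref{thm:main} also shows that opposition depends only on the Coxeter system, and not on the Cartan matrix. The cells of the space of totally nonnegative framed maximal tori are indexed by opposed pairs \cite[Theorem 8.7]{BK}, so we obtain an explicit list of these cells in all types.

\begin{example}\label{eg:intro}
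Let $W=\mathfrak S_3$, with simple reflections $\sigma_1$ and $\sigma_2$. For $I=[\sigma_2,\sigma_1\sigma_2]$ and $I'=[\sigma_1,\sigma_2\sigma_1]$ we have $s=\sigma_2$ and $t=\sigma_1$. One finds $a=b=c=e$, so $\delta(I,I')=e$ and these disjoint intervals are opposed.

For $I=[\sigma_2,\sigma_2\sigma_1]$ and $I'=[\sigma_1,\sigma_1\sigma_2]$ we have $s=\sigma_1$, $t=\sigma_2$, and $a=\sigma_1\sigma_2$. The braid relation says that $ta=as$. Hence $\delta(I,I')=\sigma_1\sigma_2$, and these intervals are not opposed.
\end{example}

\subsection{Generic relative position}
The element $\delta(I,I')$ has a geometric meaning even when it is not the identity. For $g\in G$, define $\pos(g)\in W$ by $g\in B_-\pos(g)B_+$. Let $R_{v,w}\subseteq\cB$ be the closed Richardson variety. We prove the following (see Theorem~\ref{thm:generic}):

\begin{theorem}\label{thm:intro-generic}
For all $gB_+\in R_{v,w}$ and $hB_+\in R_{v',w'}$ we have
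\[
\pos(h^\T g)\ge\delta([v,w],[v',w'])
\]
in Bruhat order. Equality holds on a dense open subset of $R_{v,w}\times R_{v',w'}$.
\end{theorem}

Theorem~\ref{thm:intro-generic} leads to a criterion for opposition of parabolic subgroups (Corollary~\ref{cor:parabolic}). It also yields a symmetry of opposition which exchanges the lower endpoints of the two intervals (Proposition~\ref{prop:properties}). Our last result explains why a new rule is needed (see Section~\ref{sec:counter}):

\begin{theorem}\label{thm:typeA}
Let $W$ be a finite Coxeter group. Then \eqref{eq:A} is equivalent to $\delta(I,I')=e$ for all pairs of intervals if and only if every irreducible component of $W$ has type $A$ or has rank two.
\end{theorem}

\subsection{Related work}
Barkley and Karp reduce opposition to finding the nonzero coordinates of a cell in a positive weight basis and in its dual basis \cite[Section 5]{BK}. Ye \cite{Ye} has since found the nonzero canonical basis coordinates, for regular weights in simply-laced type. We take a different route, which uses no positive bases and gives a new proof of \cite[Theorem 5.1]{BK}. The flagtopes of \cite{BK} are the subject of a recent preprint of Barkley, Karp, and Xie \cite{BKX}; we have not had access to its text and make no use of it.

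The rule \eqref{eq:rule} produces a growth diagram in the sense of Fomin \cite{Fom}. The principle that generic relative positions obey local rules appears in work of van Leeuwen \cite{vL} on Springer fibers, and of Fontaine and Kamnitzer \cite{FK} and Akhmejanov \cite{Akh} on polygons in the affine Grassmannian. The boundary of our diagram comes from the subexpressions of Deodhar \cite{Deo} and Marsh and Rietsch \cite{MR}. Our main tool is a deformation which bends a polygon of flags along a diagonal, in the spirit of Kapovich and Millson \cite{KM}. We reach non-crystallographic groups by the known technique of unfolding \cite{Muh,Par,EH}.

\subsection{Outline}
Section~\ref{sec:background} collects the facts we need, and Section~\ref{sec:diagrams} introduces growth diagrams. We prove Theorem~\ref{thm:intro-generic} in Section~\ref{sec:generic} and Theorem~\ref{thm:main} in Section~\ref{sec:positive}. Section~\ref{sec:coxeter} treats arbitrary Coxeter groups. Section~\ref{sec:counter} contains the proof of Theorem~\ref{thm:typeA}, and an example showing that our result on parabolic subgroups does not extend to all pairs of types.

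\section{Background}\label{sec:background}

\subsection{Coxeter groups}
We refer to \cite{BB}. Let $(W,S)$ be a Coxeter system. Two Bruhat intervals involve finitely many generators, so we assume that $S$ is finite. For $J\subseteq S$, the subgroup $W_J$ generated by $J$ is a lower order ideal in Bruhat order. We write $s\tr x$ for the shorter of $x$ and $sx$. By the lifting property, the maps $x\mapsto x\tl s$ and $x\mapsto s\tr x$ preserve Bruhat order.

Let $s,t\in S$ and $a\in W$, and let $m$ be the shortest element of the double coset $D=\{a,ta,as,tas\}$. There are two cases:
\begin{itemize}[itemsep=2pt]
\item $tx=xs$ for all $x\in D$, and $D=\{m,ms\}$; or
\item $tx\ne xs$ for all $x\in D$, and $\ell(t^\eta ms^\epsilon)=\ell(m)+\eta+\epsilon$ for $\eta,\epsilon\in\{0,1\}$.
\end{itemize}
In both cases $(t\tr a)\tl s=m=t\tr(a\tl s)$.

Let $\bw=(s_1,\dots,s_n)$ be a reduced word for $w$. The \newword{greedy sequence} of $v\in W$ in $\bw$ is defined by
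\[
v_n\coloneqq v,\qquad v_{k-1}\coloneqq v_k\tl s_k\quad(1\le k\le n).
\]
We have $v_{k-1}s_k>v_{k-1}$ for all $k$, and $v\le w$ if and only if $v_0=e$. We call the $k$th letter \newword{marked} if $v_k\neq v_{k-1}$. When $v\le w$, the marked letters form the rightmost reduced subword for $v$, which is the positive distinguished subexpression of \cite{MR}.

\subsection{Kac--Moody groups}
Let $G$ be the minimal simply connected complex Kac--Moody group of a symmetrizable generalized Cartan matrix \cite{PK,Kum}. In finite type this is a simply connected semisimple group. Let $B_\pm$ be the standard Borel subgroups, $(W,S)$ the Weyl group, and $U_\alpha$ the root subgroup of a real root $\alpha$. For $s\in S$ with simple root $\alpha_s$, fix the usual homomorphism $\phi_s:\SL_2(\CC)\to G$, with image $L_s$. Let $x_s(z)$, $y_s(z)$, $\alpha_s^\vee(z)$, and $\dot s$ be the images of
\[
\begin{bmatrix}1&z\\0&1\end{bmatrix},\qquad
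\begin{bmatrix}1&0\\z&1\end{bmatrix},\qquad
\begin{bmatrix}z&0\\0&z^{-1}\end{bmatrix},\qquad
\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
We define $\dot x$ for $x\in W$ using a reduced word, so that $\dot xU_\alpha\dot x^{-1}=U_{x\alpha}$. The involutive anti-automorphism $g\mapsto g^\T$ fixes the torus and satisfies $\phi_s(\gamma)^\T=\phi_s(\gamma^\T)$. We use the following standard facts \cite{PK,Kum}.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} We have $G=\bigsqcup_{x\in W}B_-\dot xB_+$. Thus the \newword{position} $\pos(g)$ is well-defined, and $\pos(g^\T)=\pos(g)^{-1}$. If $g\in B_+\dot xB_+$, then $\pos(g)\le x$.
\item\label{G2} The sets $P_s\coloneqq L_sB_+$ and $P_s^-\coloneqq P_s^\T=B_-L_s$ are subgroups. The cosets in $P_s/B_+$ are $\dot sB_+$ and $y_s(z)B_+$ for $z\in\CC$. For $p\in P_s$ and $q\in P_t^-$,
\[
\pos(gp)\in\{\pos(g),\pos(g)s\},\qquad\pos(qg)\in\{\pos(g),t\pos(g)\}.
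\]
If $\alpha\ne\alpha_t$ is a positive real root, then $qU_{-\alpha}q^{-1}\subseteq B_-$.
\item\label{G3} Let $V_\lambda$ be the irreducible module with dominant highest weight $\lambda$ and highest weight vector $\xi$. Each $L_s$ acts locally finitely and algebraically on $V_\lambda$. There is a symmetric bilinear form with $(\xi,\xi)=1$ and $(g\theta,\theta')=(\theta,g^\T\theta')$. The function $\Delta_\lambda(g)\coloneqq(\xi,g\xi)$ is nonzero if and only if $\pos(g)\in W_J$, where $J=\{s\in S\mid\langle\lambda,\alpha_s^\vee\rangle=0\}$.
\end{enumerate}

\begin{lemma}\label{lem:semicontinuity}
Let $Y$ be a variety, and let $f:Y\to G$ be a finite product of constant maps and maps $\phi_s\circ\gamma$, where the $\gamma:Y\to\SL_2(\CC)$ are morphisms. Then $\{y\in Y\mid\pos(f(y))\le x\}$ is open for every $x\in W$.
\end{lemma}

\begin{proof}
Suppose that $f(y_0)=b_-\dot ub_+$ with $u\le x$ and $b_\pm\in B_\pm$. For $\lambda$ regular, the function $y\mapsto\Delta_\lambda(\dot u^{-1}b_-^{-1}f(y))$ is regular on $Y$ and nonzero at $y_0$. Wherever it is nonzero we have $f(y)\in B_-\dot uB_-B_+$. Applying \ref{G2} to each letter of a reduced word for $u$ shows that $\pos(f(y))$ is then the product of a subword. Hence $\pos(f(y))\le u\le x$.
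\end{proof}

\subsection{Richardson varieties and total positivity}
For a reduced word $\bw=(s_1,\dots,s_n)$ of $w$, the Schubert variety is
\[
X_w=\bigsqcup_{x\le w}B_+\dot xB_+/B_+=P_{s_1}\cdots P_{s_n}/B_+ .
\]
The \newword{Richardson variety} is $R_{v,w}\coloneqq\{gB_+\in X_w\mid\pos(g)\ge v\}$. By \ref{G1} it is empty unless $v\le w$.

\begin{theorem}[{Kumar \cite[Proposition 6.6]{Kum2}; see also \cite[Section 2.3]{BH2}}]\label{thm:irreducible}
If $v\le w$, then $R_{v,w}$ is an irreducible variety of dimension $\ell(w)-\ell(v)$.
\end{theorem}

Given $v\le w$, define
\begin{equation}\label{eq:MR}
g(z)\coloneqq g_1\cdots g_n,\qquad g_k\coloneqq\begin{cases}\dot s_k&\text{if the $k$th letter is marked},\\ y_{s_k}(z_k)&\text{otherwise}.\end{cases}
\end{equation}
Since $v_{k-1}\alpha_{s_k}>0$, we have $g_1\cdots g_k\in B_-\dot v_k$ for all $k$. For nonzero parameters we have $g_k\in B_+\dot s_kB_+$. As $\bw$ is reduced, $z\mapsto g(z)B_+$ is then an injective map $(\CC^\times)^{\ell(w)-\ell(v)}\to R_{v,w}$. Its image is the \newword{Deodhar torus}, and is dense by Theorem~\ref{thm:irreducible}.

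The space $\cB_{\ge0}$ is the Euclidean closure of the orbit of $B_+$ under the monoid generated by the $y_s(z)$ with $z>0$. Its cell $R^{>0}_{v,w}$ consists of the points in $B_+\dot wB_+/B_+$ of position $v$.

\begin{theorem}[{Marsh and Rietsch \cite[Theorem 11.3]{MR}; Bao and He \cite{BH} for Kac--Moody groups}]\label{thm:MR}
For $v\le w$ we have $R^{>0}_{v,w}=\{g(z)B_+\mid\text{all }z_k>0\}$.
\end{theorem}

The \newword{relative position} of a pair $(gB_+,hB_+)$ is $\pos(h^\T g)$. It does not depend on the representatives.

\begin{lemma}\label{lem:open}
For $x\in W$, the pairs of relative position $\le x$ form an open subset of $X_w\times X_{w'}$.
\end{lemma}

\begin{proof}
Multiplying the maps $\phi_s$ along reduced words for $w$ and $w'$ gives a map $\SL_2(\CC)^{\ell(w)+\ell(w')}\to X_w\times X_{w'}$. It is a smooth surjection onto a product of Bott--Samelson varieties, followed by a proper surjection. Hence a subset of the target is open if its preimage is open. Now apply Lemma~\ref{lem:semicontinuity}.
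\end{proof}

\section{Growth diagrams and pipes}\label{sec:diagrams}

\noindent In this section $W$ is any Coxeter group. We fix the following notation for the rest of the paper. Let $I=[v,w]$ and $I'=[v',w']$ be Bruhat intervals. Choose reduced words $(s_1,\dots,s_n)$ for $w$ and $(t_1,\dots,t_{n'})$ for $w'$, and let $(v_k)$ and $(v'_l)$ be the greedy sequences of $v$ and $v'$.

The \newword{growth diagram} is an array $(\delta_{k,l})$ on the lattice points of the rectangle $[0,n]\times[0,n']$. Its south and west boundaries are
\begin{equation}\label{eq:boundary}
\delta_{k,0}\coloneqq v_k,\qquad\delta_{0,l}\coloneqq(v'_l)^{-1}.
\end{equation}
In the square $(k,l)$ we write $s=s_k$ and $t=t_l$, and name the corners
\[
\begin{bmatrix}c&d\\a&b\end{bmatrix}=\begin{bmatrix}\delta_{k-1,l}&\delta_{k,l}\\ \delta_{k-1,l-1}&\delta_{k,l-1}\end{bmatrix}.
\]
If $ta=as$, the square is an \newword{elbow} and we set $d\coloneqq a$. Otherwise it is a \newword{crossing} and we set $d\coloneqq ca^{-1}b$. The entries with indices at most $(k,l)$ form the growth diagram of $[v_k,s_1\cdots s_k]$ and $[v'_l,t_1\cdots t_l]$. Therefore Theorem~\ref{thm:recursion} is equivalent to the statement that $\delta_{n,n'}$ does not depend on the two reduced words.

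Call an edge \newword{marked} if its two entries differ. By induction, the entries of a marked horizontal edge in column $k$ differ by right multiplication by $s_k$, and those of a marked vertical edge in row $l$ differ by left multiplication by $t_l$. Indeed, suppose that $b=as^\epsilon$ and $c=t^\eta a$. In a crossing we get $d=cs^\epsilon=t^\eta b$, and in an elbow we get $d=cs^\eta=t^\epsilon b$.

In each crossing, draw pipes from south to north and from west to east. In each elbow, draw pipes which \newword{turn} from south to east and from west to north. The formulas above show that the edges met by a pipe are either all marked or all unmarked. So there are $\ell(v)+\ell(v')$ \newword{marked pipes}, starting at the marked letters of the two words.

\begin{example}
In $\mathfrak S_4$, take $I=[1342,2341]$ and $I'=[2314,3412]$, with reduced words $(\sigma_1,\sigma_2,\sigma_3)$ and $(\sigma_2,\sigma_1,\sigma_3,\sigma_2)$. The growth diagram is shown below, with the marked pipes in bold.
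\[
\begin{tikzpicture}[scale=1.15]
\draw[gray!40] (0,0) grid (3,4);
\begin{scope}[rounded corners=12pt]
\draw[line width=1.8pt] (1.5,0)--(1.5,0.5)--(3,0.5);
\draw[line width=1.8pt] (2.5,0)--(2.5,2.5)--(3,2.5);
\draw[line width=1.8pt] (0,1.5)--(0.5,1.5)--(0.5,4);
\draw[line width=1.8pt] (0,3.5)--(1.5,3.5)--(1.5,4);
\draw (0.5,0)--(0.5,1.5)--(3,1.5);
\draw (0,0.5)--(1.5,0.5)--(1.5,3.5)--(3,3.5);
\draw (0,2.5)--(2.5,2.5)--(2.5,4);
\end{scope}
\foreach \x/\y in {0/0,1/0,0/1,1/1,2/1,1/2,2/2,1/3,2/3,3/3,2/4,3/4}
\node[fill=white,inner sep=1.5pt] at (\x,\y) {\scriptsize$e$};
\foreach \x/\y/\z in {2/0/{\sigma_2},3/0/{\sigma_2\sigma_3},3/1/{\sigma_3},3/2/{\sigma_3},0/2/{\sigma_1},0/3/{\sigma_1},0/4/{\sigma_2\sigma_1},1/4/{\sigma_2}}
\node[fill=white,inner sep=1.5pt] at (\x,\y) {\scriptsize$\z$};
\end{tikzpicture}
\]
The northeast entry is $e$, and all four marked pipes turn. This agrees with \cite[Example 6.11]{BK}, where these intervals are shown to be opposed.
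\end{example}

We call an elbow \newword{short} if $a<as$. We will see that this always holds.

\begin{lemma}\label{lem:pipes}
If every elbow is short, then $\ell(\delta_{n,n'})$ is the number of marked pipes which never turn.
\end{lemma}

\begin{proof}
Orient the edges north and east. Call a marked edge ascending or descending according to whether the length increases or decreases along it. Every marked pipe starts on an ascending edge, and a crossing does not change the kind of edge. At a short elbow, a marked pipe enters on an ascending edge and leaves on a descending one. So a marked pipe turns at most once.

Let $p$ and $p'$ count the marked pipes which never turn and which start on the south and west boundaries, respectively. The east boundary has $p'$ ascending edges and $\ell(v)-p$ descending edges, and it starts at $v$. Hence $\ell(\delta_{n,n'})=p+p'$.
\end{proof}

\section{Generic relative position}\label{sec:generic}

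\noindent In this section $W$ is the Weyl group of $G$. Our goal is the following theorem.

\begin{theorem}\label{thm:generic}
Every pair in $R_{v,w}\times R_{v',w'}$ has relative position $\ge\delta_{n,n'}$, and equality holds on a dense open subset. In particular, $\delta(I,I')\coloneqq\delta_{n,n'}$ does not depend on the reduced words. Moreover, every elbow of the growth diagram is short.
\end{theorem}

We give the proof at the end of the section. It rests on two lemmas, one for each case of \eqref{eq:rule}. The first says that the rule at a crossing holds for all flags, generic or not.

\begin{lemma}\label{lem:crossing}
Let $M\in G$, $p\in P_s$, and $q\in P_t^-$. Let $a,b,c,d$ be the positions of $M$, $Mp$, $qM$, $qMp$. If $ta\ne as$, then $d=ca^{-1}b$.
\end{lemma}

\begin{proof}
Let $m$ be the shortest element of $\{a,ta,as,tas\}$. For $p_1\in P_s$, set $\epsilon(p_1)=1$ if $p_1\in\dot sB_+$ and $\epsilon(p_1)=0$ otherwise. For $q_1\in P_t^-$, set $\eta(q_1)=1$ if $q_1\in B_-\dot t$ and $\eta(q_1)=0$ otherwise. We claim that
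\begin{equation}\label{eq:crossing}
\pos(q_1\dot mp_1)=t^{\eta(q_1)}ms^{\epsilon(p_1)}.
\end{equation}
By \ref{G2} we may assume that $p_1$ is $\dot s$ or $y_s(z)$, and that $q_1$ is $\dot t$ or $x_t(z')$. The claim is clear for $\dot t\dot m\dot s$. Since $tms>ms$, we have $x_t(z')\dot m\dot s\in\dot m\dot sB_+$. Since $tms>tm$, we have $\dot t\dot my_s(z)\in B_-\dot t\dot m$. Finally, $m\alpha_s$ is a positive root different from $\alpha_t$, so \ref{G2} and $tm>m$ give
\[
x_t(z')\dot my_s(z)\in x_t(z')U_{-m\alpha_s}\dot m\subseteq B_-x_t(z')\dot m\subseteq B_-\dot mB_+ .
\]
This proves \eqref{eq:crossing}. Now write $M=q_*\dot mp_*$ with $q_*\in P_t^-$ and $p_*\in P_s$. By \eqref{eq:crossing}, the four positions have the form
\[
a=t^\eta ms^\epsilon,\qquad b=t^\eta ms^{\epsilon'},\qquad c=t^{\eta'}ms^\epsilon,\qquad d=t^{\eta'}ms^{\epsilon'}.
\]
Hence $d=ca^{-1}b$.
\end{proof}

The rule at an elbow holds only generically, so we need a family in which to deform. Consider a tuple $(g_0;p_1,\dots,p_n;q_1,\dots,q_{n'})$ with $g_0\in G$, $p_k\in P_{s_k}$, and $q_l\in P^-_{t_l}$. Set
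\[
M_{k,l}\coloneqq q_l\cdots q_1g_0p_1\cdots p_k,\qquad u_{k,l}\coloneqq\pos(M_{k,l}).
\]
We call the tuple a \newword{configuration} if the array $(u_{k,l})$ has the boundary values \eqref{eq:boundary}. In particular, this requires $g_0\in B_-B_+$.

\begin{lemma}[Bending]\label{lem:bending}
Suppose that a configuration satisfies $t_lu_{k-1,l-1}=u_{k-1,l-1}s_k$ for some square $(k,l)$, and let $m=u_{k-1,l-1}\tl s_k$. Then there is a configuration whose array $(u'_{i,j})$ satisfies $u'_{i,j}\le u_{i,j}$ for all $i,j$, and $u'_{k-1,l-1}=u'_{k,l}=m$.
\end{lemma}

\begin{proof}
Write $s=s_k$, $t=t_l$, and $M=M_{k-1,l-1}$. Since $tm=ms>m$, we have $m\alpha_s=\alpha_t$, and so $\dot mL_s\dot m^{-1}=L_t$. Write $M=q_*\dot mp_*$ with $q_*\in P_t^-$ and $p_*\in P_s$. For $\gamma\in L_s$, put
\[
\pi\coloneqq p_*^{-1}\gamma p_*\in P_s,\qquad\pi'\coloneqq q_*\dot m\gamma\dot m^{-1}q_*^{-1}\in P_t^-,
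\]
so that $M\pi=\pi'M$. With $P=p_1\cdots p_{k-1}$, make the three replacements
\[
g_0\mapsto g_0P\pi P^{-1},\qquad p_k\mapsto\pi^{-1}p_k,\qquad q_l\mapsto q_l(\pi')^{-1}.
\]
Let $M_{i,j}(\gamma)$ and $u_{i,j}(\gamma)$ be the resulting products and positions. For $\gamma=1$ we recover the original tuple. We show that a generic $\gamma$ has the required properties. As $\SL_2(\CC)$ is irreducible, we may impose finitely many nonempty open conditions on $\gamma$.

First, Lemma~\ref{lem:semicontinuity} gives $u_{i,j}(\gamma)\le u_{i,j}$ for all $i,j$ and generic $\gamma$.

Second, we check the boundary values. For every $\gamma$ we have $M_{n,0}(\gamma)=M_{n,0}$, because $\pi$ cancels. We also have
\[
M_{0,n'}(\gamma)=q_{n'}\cdots q_l(\pi')^{-1}M\pi P^{-1}=q_{n'}\cdots q_lMP^{-1}=M_{0,n'}.
\]
Thus $u_{n,0}(\gamma)=v$. By \ref{G2} we have $u_{i-1,0}(\gamma)\ge u_{i,0}(\gamma)\tl s_i$, so descending induction gives $u_{i,0}(\gamma)\ge v_i$ for all $i$. For generic $\gamma$ the reverse inequality holds by the first step, so $u_{i,0}(\gamma)=v_i$. In the same way $u_{0,j}(\gamma)=(v'_j)^{-1}$. Hence the new tuple is a configuration.

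Third, we compute
\[
M_{k-1,l-1}(\gamma)=q_*\dot m\gamma p_*,\qquad M_{k,l}(\gamma)=(q_lq_*)\dot m\gamma^{-1}(p_*p_k).
\]
Recall that $P_t^-=B_-\dot mL_s\dot m^{-1}$ and $P_s=L_sB_+$. So each of these two elements lies in a set $B_-\dot m\gamma_1\gamma^{\pm1}\gamma_2B_+$, with $\gamma_1,\gamma_2\in L_s$ independent of $\gamma$. For generic $\gamma$ we have $\gamma_1\gamma^{\pm1}\gamma_2\in y_s(z)B_+$ for some $z$. Since $\dot my_s(z)\in B_-\dot m$, both elements then have position $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Start with any configuration, with array $(u_{k,l})$. Among the configurations whose arrays are entrywise at most $(u_{k,l})$, choose one whose array $(u^*_{k,l})$ has the least total length. Consider a square of $(u^*_{k,l})$, with corners $a,b,c,d$. If $ta\ne as$, then $d=ca^{-1}b$ by Lemma~\ref{lem:crossing}. If $ta=as$, then $a,d\in\{m,ms\}$ where $m=a\tl s$, so Lemma~\ref{lem:bending} and minimality force $a=d=m$. Therefore $(u^*_{k,l})$ is the growth diagram, all of its elbows are short, and
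\begin{equation}\label{eq:lower}
u_{n,n'}\ge u^*_{n,n'}=\delta_{n,n'}.
\end{equation}

Let $g(z)=g_1\cdots g_n$ and $h(z')=h_1\cdots h_{n'}$ be the products \eqref{eq:MR} for $I$ and $I'$. Taking $g_0=1$, $p_k=g_k$, and $q_l=h_l^\T$ gives a configuration. So configurations exist, and by \eqref{eq:lower} every pair in the product of the two Deodhar tori has relative position $\ge\delta_{n,n'}$. Now suppose that some pair in $R_{v,w}\times R_{v',w'}$ has relative position $x$. By Lemma~\ref{lem:open} and density, some pair in the product of the tori has relative position $\le x$. Hence $x\ge\delta_{n,n'}$.

Finally, take a configuration whose array is the growth diagram, and write $g_0=b_-b_+$ with $b_\pm\in B_\pm$. Put $g=b_+p_1\cdots p_n$ and $h=(q_{n'}\cdots q_1b_-)^\T$. Then $gB_+\in X_w$ and $hB_+\in X_{w'}$, and
\[
\pos(g)=\pos(M_{n,0})=v,\qquad\pos(h)=\pos(M_{0,n'})^{-1}=v',\qquad\pos(h^\T g)=\delta_{n,n'}.
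\]
So the value $\delta_{n,n'}$ is attained on $R_{v,w}\times R_{v',w'}$. The set where it is attained is open by Lemma~\ref{lem:open}, and dense by Theorem~\ref{thm:irreducible}.
\end{proof}

\section{Opposition for totally nonnegative flags}\label{sec:positive}

\noindent We now pass from generic flags to totally nonnegative ones. Theorem~\ref{thm:main} is the case $J=\varnothing$ of the following result.

\begin{theorem}\label{thm:positive}
Let $J\subseteq S$, $gB_+\in R^{>0}_{v,w}$, and $hB_+\in R^{>0}_{v',w'}$. Then $\pos(h^\T g)\in W_J$ if and only if $\delta(I,I')\in W_J$.
\end{theorem}

We first show that each factor $\dot s_k$ in \eqref{eq:MR} acts on a flag fixed by a root subgroup. In finite type this is due to Marsh and Rietsch \cite[Section 11]{MR}. We include a proof valid in our generality.

\begin{lemma}\label{lem:fixed}
Suppose that the $k$th letter $s=s_k$ is marked and that the parameters in \eqref{eq:MR} are nonzero. Then $x_s(\zeta)$ fixes $g_{k+1}\cdots g_nB_+$ for all $\zeta\in\CC$.
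\end{lemma}

\begin{proof}
For $k\le j\le n$, put $u_j=v_k^{-1}v_j$ and $f_j=g_{k+1}\cdots g_j$. The factorization $v_j=v_{k-1}\cdot s\cdot u_j$ is length-additive. For $j>k$, the inequality $v_{j-1}s_j>v_{j-1}$ therefore implies $u_{j-1}s_j>u_{j-1}$ and $su_{j-1}s_j>su_{j-1}>u_{j-1}$. It follows that $f_j\in B_-\dot u_j$, and that $su_{j-1}\ne u_{j-1}s_j$. The latter is equivalent to $su_j\ne u_js_j$.

We show by induction that $x_s(\zeta)$ fixes $f_jB_+$. This is clear for $j=k$. If it holds for $j-1$, then $x_s(\zeta)f_j=f_{j-1}p(\zeta)$ with $p(\zeta)\in B_+g_j\subseteq P_{s_j}\setminus B_+$. By \ref{G2}, the position of this element lies in $\{u_j,su_j\}\cap\{u_j,u_js_j\}=\{u_j\}$. On the other hand, $f_{j-1}\dot s_j$ has position $u_{j-1}s_j$, and each $f_{j-1}y_{s_j}(r)$ has position $u_{j-1}$.

If the $j$th letter is marked, it follows that $p(\zeta)\in\dot s_jB_+$, and we are done. Otherwise $p(\zeta)\in y_{s_j}(r(\zeta))B_+$ with $r(\zeta)\ne0$ for all $\zeta$. Take $\lambda$ regular. The vector $p(\zeta)\xi=f_{j-1}^{-1}x_s(\zeta)f_j\xi$ is polynomial in $\zeta$. Its components in the one-dimensional weight spaces of weights $\lambda$ and $\lambda-\alpha_{s_j}$ never vanish, so they are constant. Hence $r(\zeta)=r(0)=z_j$.
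\end{proof}

A rational function is \newword{subtraction-free} if it is a ratio of two nonzero polynomials with nonnegative coefficients. Suppose that such a function is polynomial in one variable $\zeta$. Comparing the lowest powers of $\zeta$ in the numerator and denominator shows that its value at $\zeta=0$ is zero or subtraction-free.

\begin{lemma}\label{lem:free}
Let $g(z)$ and $h(z')$ be the products \eqref{eq:MR} for $I$ and $I'$. For every dominant weight $\lambda$, the polynomial $\Delta_\lambda(h(z')^\T g(z))$ is zero or subtraction-free.
\end{lemma}

\begin{proof}
Call $A$ a positive word if it is a product of factors $x_s(r)$, $y_s(r)$, and $\alpha_s^\vee(r)$, each with its own new variable $r$. We prove by descending induction on $k+l$ that
\begin{equation}\label{eq:pairing}
(h_{l+1}\cdots h_{n'}\xi,\;A\,g_{k+1}\cdots g_n\xi)
\end{equation}
is zero or subtraction-free for every positive word $A$. The lemma is the case $k=l=0$, $A=1$.

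Suppose that $(k,l)=(n,n')$. The elements $x_s(r)$ and $y_t(r')$ commute for $s\ne t$, and
\[
x_s(r)y_s(r')=y_s\Big(\frac{r'}{1+rr'}\Big)\,\alpha_s^\vee(1+rr')\,x_s\Big(\frac{r}{1+rr'}\Big).
\]
Conjugation by $\alpha_s^\vee(r)$ rescales parameters by powers of $r$. So we can move the $y$'s in $A$ to the left and the $x$'s to the right, keeping all parameters subtraction-free. Then $(\xi,A\xi)$ is a monomial in the parameters of the torus factors, and is subtraction-free.

For the induction step, the transpose of a positive word is a positive word, so by symmetry it suffices to pass from $k$ to $k-1$. If $g_k=y_{s_k}(z_k)$, we absorb it into $A$. Suppose that $g_k=\dot s$, and put $\theta=g_{k+1}\cdots g_n\xi$. By Lemma~\ref{lem:fixed}, the unipotent group $x_s(\CC)$ preserves the line through $\theta$, and so it fixes $\theta$. A calculation in $\SL_2(\CC)$ gives
\[
y_s(\zeta^{-1})\alpha_s^\vee(\zeta)\,\theta=x_s(\zeta)\,\dot s\,x_s(\zeta^{-1})\,\theta=x_s(\zeta)\,\dot s\,\theta .
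\]
By induction, $(h_{l+1}\cdots h_{n'}\xi,\,Ax_s(\zeta)\dot s\theta)$ is therefore zero or subtraction-free. It is polynomial in $\zeta$, and setting $\zeta=0$ gives \eqref{eq:pairing} for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
If $\pos(h^\T g)\in W_J$, then $\delta(I,I')\in W_J$ by Theorem~\ref{thm:generic}, since $W_J$ is a lower order ideal. Conversely, suppose that $\delta(I,I')\in W_J$. Choose a dominant $\lambda$ with $\langle\lambda,\alpha_s^\vee\rangle=0$ exactly for $s\in J$. By Theorem~\ref{thm:generic}, some pair in the product of the Deodhar tori has relative position $\delta(I,I')$. So $\Delta_\lambda(h(z')^\T g(z))$ is not the zero polynomial, by \ref{G3}. By Lemma~\ref{lem:free} it is positive whenever all parameters are positive. We conclude by Theorem~\ref{thm:MR} and \ref{G3}.
\end{proof}

For $G$ semisimple, let $P_J^\pm\supseteq B_\pm$ be the standard opposite parabolic subgroups with Weyl group $W_J$. Two parabolic subgroups are opposed, in the sense of \cite[Section 4]{BK}, if they are simultaneously conjugate to $P_J^+$ and $P^-_{J'}$ for some $J,J'\subseteq S$.

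\begin{corollary}\label{cor:parabolic}
Let $G$ be semisimple, $gB_+\in R^{>0}_{v,w}$, and $hB_+\in R^{>0}_{v',w'}$. Then $gP_J^+g^{-1}$ and $(h^\T)^{-1}P_J^-h^\T$ are opposed if and only if $\delta(I,I')\in W_J$.
\end{corollary}

\begin{proof}
They are opposed if and only if $h^\T g\in P_J^-P_J^+$, that is, $\pos(h^\T g)\in W_J$.
\end{proof}

\section{Opposition in arbitrary Coxeter groups}\label{sec:coxeter}

\noindent In this section $(W,S)$ is any Coxeter system. We prove Theorem~\ref{thm:recursion}, and then show that the basic properties of opposition hold for $W$.

\subsection{Unfolding}\label{sec:unfolding}
The following construction is known; see \cite{Muh,Par} and \cite[Theorem 1.3]{EH}. We recall the short proof.

\begin{lemma}\label{lem:unfold}
There is a Coxeter system $(\widetilde W,\widetilde S)$ which is the Weyl group of a symmetric generalized Cartan matrix, a partition $\widetilde S=\bigsqcup_{s\in S}F_s$ into sets of $N$ commuting generators, and a homomorphism $\iota:W\to\widetilde W$, such that $\iota(s)=\prod_{\tilde s\in F_s}\tilde s$ and $\ell(\iota(x))=N\ell(x)$ for all $x\in W$.
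\end{lemma}

\begin{proof}
Let $m_{st}$ be the order of $st$. Choose $N\ge1$ divisible by $m_{st}-1$ whenever $s\ne t$ and $m_{st}<\infty$. We define the Coxeter graph between $F_s$ and $F_t$ as follows. If $m_{st}=\infty$, take a perfect matching with labels $\infty$. Otherwise take a disjoint union of paths of type $A_{m_{st}-1}$, each alternating between $F_s$ and $F_t$. This is possible because two oppositely colored paths use $m_{st}-1$ vertices on each side. All labels lie in $\{2,3,\infty\}$, so $\widetilde W$ is the Weyl group of a symmetric generalized Cartan matrix.

The Coxeter number of $A_{m-1}$ is $m$. Hence for $m_{st}<\infty$, both alternating products of $m_{st}$ factors $\iota(s)$ and $\iota(t)$ are reduced expressions for the longest element of $\widetilde W_{F_s\cup F_t}$ \cite[Chapter V, \S6, Exercise 2]{Bou}. So $\iota$ is a homomorphism. For finite or infinite $m_{st}$, it takes reduced words in $W_{\{s,t\}}$ to reduced words.

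It remains to show that if $xs>x$, then no element of $F_s$ is a right descent of $\iota(x)$. We use induction on $\ell(x)$. For $x\ne e$, choose $t$ with $xt<x$. Write $x=x_1x_2$, where $x_2\in W_{\{s,t\}}$ and $x_1$ is shortest in $xW_{\{s,t\}}$. By induction, $\iota(x_1)$ is shortest in its coset of $\widetilde W_{F_s\cup F_t}$. Since $x_2s>x_2$, no element of $F_s$ is a right descent of $\iota(x_2)$. The claim follows.
\end{proof}

Thus either all or none of the elements of $F_s$ are right descents of $\iota(x)$, according to whether $xs<x$ or $xs>x$. The same holds on the left. Replacing each letter $s$ of a reduced word for $w$ by the letters of $F_s$ gives a reduced word for $\iota(w)$. The greedy sequence of $\iota(v)$ in this word passes through the elements $\iota(v_k)$. It marks all of the $k$th group of letters if the $k$th letter is marked, and none of them otherwise. In particular, $v\le w$ if and only if $\iota(v)\le\iota(w)$. We write $\iota I\coloneqq[\iota(v),\iota(w)]$.

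\begin{proposition}\label{prop:unfold}
Let $(\tilde\delta_{i,j})$ be the growth diagram of $\iota I$ and $\iota I'$ for the unfolded words. Then $\tilde\delta_{Nk,Nl}=\iota(\delta_{k,l})$ for all $k,l$. Moreover, every elbow of $(\delta_{k,l})$ is short.
\end{proposition}

\begin{proof}
Each square of the original diagram corresponds to an $N\times N$ block, and each edge to $N$ edges. We show by induction that these $N$ edges are all marked if the original edge is marked, and all unmarked otherwise. This implies the first assertion, and we have just checked it on the south and west boundaries.

Consider a square with data $a,s,t$, and let $m$ be the shortest element of $\{a,ta,as,tas\}$. By induction the southwest corner of its block is $\iota(a)$. So all entries of the block lie in $\widetilde W_{F_t}\iota(m)\widetilde W_{F_s}$. The groups $\widetilde W_{F_s}$ and $\widetilde W_{F_t}$ are abelian. Hence the small square in column $\tilde s\in F_s$ and row $\tilde t\in F_t$ is an elbow if and only if
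\begin{equation}\label{eq:small}
\tilde t\,\iota(m)=\iota(m)\,\tilde s .
\end{equation}

Suppose that the original square is a crossing. Then the product $\iota(t)\iota(m)\iota(s)$ is length-additive, and so is each $\tilde t\,\iota(m)\,\tilde s$. So \eqref{eq:small} never holds, and all pipes go straight through the block.

Suppose that the original square is an elbow. Then $\iota(t)\iota(m)=\iota(m)\iota(s)$, and both products are length-additive. Each $\tilde t\in F_t$ is a left descent of this element but not of $\iota(m)$. By the exchange property, \eqref{eq:small} holds for some $\tilde s\in F_s$. The map $\tilde t\mapsto\tilde s=\iota(m)^{-1}\tilde t\,\iota(m)$ is injective, so each row and each column of the block contains exactly one elbow. Thus all pipes entering from the south leave to the east, and all pipes entering from the west leave to the north. In both cases the marks behave as in the original square, which completes the induction.

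Finally, in the elbow case consider the small elbow in the first column of the block, say in row $\tilde t$. Its southwest corner is $\tau\iota(a)$, where $\tau$ is a product of elements of $F_t\setminus\{\tilde t\}$. If $a=tm$, then $\tilde t$ is a left descent of $\tau\iota(a)$, and the small elbow is not short. This contradicts Theorem~\ref{thm:generic}. Hence $a=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
By Proposition~\ref{prop:unfold} and Theorem~\ref{thm:generic} applied to $\widetilde W$, we have
\begin{equation}\label{eq:iota}
\iota(\delta_{n,n'})=\delta(\iota I,\iota I').
\end{equation}
Since $\iota$ is injective, $\delta(I,I')\coloneqq\delta_{n,n'}$ does not depend on the reduced words. Property (i) is \eqref{eq:boundary}. Property (ii) is the rule in the northeast square, for words ending in $s$ and $t$. Uniqueness follows by induction on $\ell(w)+\ell(w')$.
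\end{proof}

\subsection{Properties of opposition}
In any Coxeter group, we now call $I$ and $I'$ \newword{opposed} if $\delta(I,I')=e$. For Weyl groups this agrees with the original definition, by Theorem~\ref{thm:main}. In general, \eqref{eq:iota} shows that it is equivalent to opposition of the cells indexed by $\iota I$ and $\iota I'$ in the unfolded Kac--Moody group. Lemma~\ref{lem:pipes} and Proposition~\ref{prop:unfold} give the following criterion.

\begin{corollary}\label{cor:pipes}
For any choice of reduced words, $\ell(\delta(I,I'))$ is the number of marked pipes which never turn. In particular, $I$ and $I'$ are opposed if and only if every marked pipe turns.\qed
\end{corollary}

\begin{proposition}\label{prop:properties}
The following hold in every Coxeter group.
\begin{enumerate}
\item\label{P1} We have $\delta(I',I)=\delta(I,I')^{-1}$.
\item\label{P2} If $I_1\subseteq I$ and $I'_1\subseteq I'$, then $\delta(I,I')\le\delta(I_1,I'_1)$. Also $\delta([x,x],[x',x'])=(x')^{-1}x$. In particular, intersecting intervals are opposed.
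\item\label{P3} If $v\le w<sw$, then $\delta([v,sw],[v',w'])=\delta([v,w],[s\tr v',w'])$.
\item\label{P4} If $[v,w]$ and $[v',w']$ are opposed, then $v'\le w$ and $v\le w'$, and the intervals $[(v')^{-1},w^{-1}]$ and $[v^{-1},(w')^{-1}]$ are opposed.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\iota$ preserves and reflects Bruhat order. So by \eqref{eq:iota}, for \ref{P1}, \ref{P2}, and \ref{P4} we may assume that $W$ is the Weyl group of $G$, and use Theorem~\ref{thm:generic}. Then \ref{P1} follows by transposing. Part \ref{P2} follows because Richardson varieties grow with their intervals, and $R_{x,x}=\{\dot xB_+\}$.

\ref{P3} Use the word $(s,s_1,\dots,s_n)$ for $sw$. Its first letter is unmarked, since $v\le w$. We claim that $\delta_{1,l}=\delta_{0,l}\tl s$ for all $l$. This holds for $l=0$, so consider a square in the first column with $b=a\tl s$. In an elbow, $d=a$ is the shorter element of $\{a,as\}=\{c,cs\}$. In a crossing, $d=ca^{-1}b$, and $cs<c$ if and only if $as<a$. In both cases $d=c\tl s$, proving the claim. Thus $\delta_{1,l}=(s\tr v'_l)^{-1}$. The operations $\tr$ and $\tl$ commute, so $(s\tr v'_l)_l$ is the greedy sequence of $s\tr v'$. Deleting the first column therefore leaves the growth diagram of $[v,w]$ and $[s\tr v',w']$.

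\ref{P4} Choose $gB_+\in R_{v,w}$ and $hB_+\in R_{v',w'}$ with $h^\T g\in B_-B_+$. After changing representatives, we may assume that $h^\T g=1$. Then $g^{-1}B_+\in X_{w^{-1}}$ and $\pos(g^{-1})=\pos(h^\T)\ge(v')^{-1}$, so $g^{-1}B_+\in R_{(v')^{-1},w^{-1}}$. Likewise $h^{-1}B_+\in R_{v^{-1},(w')^{-1}}$. Both varieties are thus nonempty, which gives the inequalities. Finally, $(h^{-1})^\T g^{-1}=1$, so the new intervals are opposed.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\noindent We finish by showing that two natural extensions of results in \cite{BK} are false.

\subsection{The type \texorpdfstring{$A$}{A} criterion}
Condition \eqref{eq:A} implies opposition in every Coxeter group. Indeed, by Proposition~\ref{prop:properties}\ref{P2} it forces $\delta(I,I')$ to lie in $W_{S\setminus\{s\}}$ for all $s$, and hence to equal $e$. Theorem~\ref{thm:typeA} concerns the converse.

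\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
If $W$ is a direct product, then its Bruhat intervals are products, and \eqref{eq:A} can be checked in each factor. So can opposition, because projecting a growth diagram to a factor gives the growth diagram for that factor with some rows and columns repeated. We may therefore assume that $W$ is irreducible. The case of type $A$ is \cite[Theorem 6.9]{BK}.

Suppose that $W$ is dihedral of order $2m$, so that $x<y$ if and only if $\ell(x)<\ell(y)$. Let $I$ and $I'$ be opposed. If they intersect, then \eqref{eq:A} holds, so assume that they are disjoint. By Proposition~\ref{prop:properties}\ref{P4}, both $v$ and $v'$ lie below both $w$ and $w'$. Disjointness then forces $v\ne v'$ to have a common length $p\ge1$, and $w\ne w'$ to have the common length $p+1<m$. Let $s\ne t$ be the generators with $vs>v$ and $v't>v'$, so that $\{w,w'\}=\{vs,v't\}$.

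If $w'=vs$ and $w=v't$, then \eqref{eq:A} holds. Otherwise $I_s=[v,v]$ and $I'_t=[v',v']$. Then $e=\delta(I,I')$ lies in $\{a,ta,as,tas\}$, where $a=(v')^{-1}v=(st)^p$. As $a\ne e$ has even length, we get $a=ts$. This gives $(st)^{p+1}=e$, contradicting $p+1<m$.

In all remaining cases $W$ has a standard parabolic subgroup of type $B_3$, $H_3$, or $D_4$. For $B_3$ and $H_3$, number its generators so that $m_{12}=3$, $m_{13}=2$, and $m_{23}\ge4$, and put $u=\sigma_3\sigma_2$. For $D_4$, let $\sigma_2$ be the central generator and put $u=\sigma_3\sigma_4\sigma_2$. In each case $u$ is shortest in $\langle\sigma_1,\sigma_2\rangle u$. Consider the two-element intervals
\[
I=[\sigma_2u,\sigma_1\sigma_2u],\qquad I'=[\sigma_1u,\sigma_2\sigma_1u].
\]
They are opposed, since Proposition~\ref{prop:properties}\ref{P3} and \ref{P2} give
\[
\delta(I,I')=\delta([\sigma_2u,\sigma_2u],[u,\sigma_2\sigma_1u])=e .
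\]

We show that \eqref{eq:A} fails at $\sigma_2$. In the geometric representation of $W$, let $\omega$ be the linear functional which takes the coefficient of the simple root $\alpha_2$. It is fixed by $W_{S\setminus\{\sigma_2\}}$. We compute $\omega(u^{-1}\alpha_1)=1$. Also $\omega(u^{-1}\alpha_2)$ equals $4\cos^2(\pi/m_{23})-1>0$ for $B_3$ and $H_3$, and equals $1$ for $D_4$. So $u\omega$ is positive on both $\alpha_1$ and $\alpha_2$, and its stabilizer in $\langle\sigma_1,\sigma_2\rangle$ is trivial. Hence the four elements of $I\cup I'$ lie in four different cosets of $W_{S\setminus\{\sigma_2\}}$.
\end{proof}

\subsection{Parabolic subgroups of different types}
Theorem~\ref{thm:positive} says that the set of generators occurring in $\pos(h^\T g)$ is constant on a pair of cells. The element $\pos(h^\T g)$ itself need not be constant. As a result, Corollary~\ref{cor:parabolic} has no analogue for arbitrary pairs $J,J'$.

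\begin{proposition}
There are positroid cells $C$ of lines and $C'$ of planes in $\CC^3$ such that $V$ and $(V')^\perp$ are transverse for some, but not all, pairs $(V,V')\in C\times C'$.
\end{proposition}

\begin{proof}
Take the second pair of intervals in Example~\ref{eg:intro}. Their cells are parametrized by $g=\dot\sigma_2y_{\sigma_1}(z)$ and $h=\dot\sigma_1y_{\sigma_2}(z')$ with $z,z'>0$, and
\[
h^\T g=\begin{bmatrix}0&0&-1\\ zz'-1&z'&0\\ z&1&0\end{bmatrix}.
\]
The position of this matrix is $\sigma_1\sigma_2$ if $zz'\ne1$, and $\sigma_1\sigma_2\sigma_1$ if $zz'=1$. The first column of $g$ spans $V=\spn(e_1+ze_3)$, and the first two columns of $h$ span $V'=\spn(e_2,-e_1+z'e_3)$. Their Pl\"ucker coordinates are $(1:0:z)$ and $(1:0:z')$, so each ranges over a single positroid cell. The lines $V$ and $(V')^\perp=\spn(z'e_1+e_3)$ are distinct if and only if $zz'\ne1$.
\end{proof}

In particular, \cite[Problem 3.4]{BK}, which asks when totally nonnegative and totally nonpositive subspaces of arbitrary dimensions are transverse, has no answer in terms of cells alone. Its generic version does have one. For semisimple $G$, the parabolic subgroups $gP_J^+g^{-1}$ and $(h^\T)^{-1}P^-_{J'}h^\T$ are opposed if and only if $\pos(h^\T g)\in W_{J'}W_J$. Each cell is Zariski dense in its Richardson variety. So by Theorem~\ref{thm:generic}, this holds for a generic pair in $R^{>0}_{v,w}\times R^{>0}_{v',w'}$ if and only if $\delta(I,I')\in W_{J'}W_J$.

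\end{document}
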